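\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

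\title{The optimal rate of convergence for $L^p$ norms of empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^p$ norm of the empirical process of $n$ independent observations with a positive Lipschitz density on $[0,1]^d$. For every $d\geq1$ and every $p\in(0,\infty)$, its distribution function converges uniformly at the rate $O(1/n)$. It also has an expansion in integer powers of $1/n$, with remainder $O(n^{-\beta})$ for all $\beta<1+p/2$. Earlier results of this kind concern the Cram\'er--von Mises statistic, even integers $p$, and other smooth functionals. No differentiability of the norm is needed here. In particular, on an interval, the normalized empirical Wasserstein distance $W_1$ approaches its limit law at the exact rate $1/n$.
\end{abstract}

\section*{Introduction}

Let $(U_i)_{i\geq1}$ be independent random vectors in $T=[0,1]^d$ with a common density $h$, which we assume to be positive and Lipschitz on $T$. Let $F(u)=\Pp(U_1\leq u)$, where vectors are compared coordinate by coordinate, and put
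\[
X_i(u)=\mathbf 1_{U_i\leq u}-F(u),\qquad \alpha_n=n^{-1/2}(X_1+\dots+X_n).
\]
The empirical process $\alpha_n$ converges in law, for the uniform norm, to a continuous centered Gaussian process $G$ with the covariance of $X_1$ (see \cite{Dud66}). Fix $p\in(0,\infty)$ and a positive Lipschitz weight $q$ on $T$, write $\mu(du)=q(u)\,du$, and define
\[
\omega_n=\int_T|\alpha_n|^p\,d\mu,\qquad \omega=\int_T|G|^p\,d\mu .
\]
Our subject is the order of magnitude of
\begin{equation}\label{Delta}
\Delta_n=\sup_{x\in\R}\big|\Pp(\omega_n\leq x)-\Pp(\omega\leq x)\big| .
\end{equation}
This is the error in the central limit theorem for $\alpha_n$ on the centered balls of $L^p(\mu)$.

We first review what is known. For $p=2$, $\omega_n$ is the Cram\'er--von Mises statistic, and the problem has a long history, described in \cite{CF96}. In the classical case $d=1$, $h=q=1$, S.~Cs\"org\H{o} \cite{Cso76} obtained $\Delta_n=O(n^{-1/2}\log n)$ and conjectured that the true order is $1/n$. This order follows from G\"otze's expansions for quadratic functionals \cite{Got79}; see \cite{CC82} for $d\geq2$. The rate $1/n$ is now known for general quadratic forms of sums of independent vectors (Bentkus and G\"otze \cite{BG97}, G\"otze and Zaitsev \cite{GZ14}).

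When $p$ is an even integer, $\omega_n$ is still a polynomial in $\alpha_n$. The work of Bentkus, G\"otze and Zitikis \cite{BGZ93} on polynomials on Banach spaces contains the following result.

\begin{thm}\label{thm:even}
Let $d=1$ and $h=1$, and let $p$ be an even integer. Then the distribution function of $\omega_n$ has Edgeworth expansions of every length, and $\Delta_n=O(1/n)$.
\end{thm}

For the other values of $p$, the functional $x\mapsto\int|x|^pd\mu$ has limited smoothness. The Berry--Esseen theorems for smooth norms give at best $O(n^{-1/2})$ (see \cite{PR89} and the survey \cite{BGPR00}). G\"otze's expansions for non-polynomial functionals \cite{Got89} require several Fr\'echet derivatives, which exist here only for large $p$. For $d=1$ and $p\geq1$, the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT75} gives $O(n^{-1/2}\log n)$. It is not clear in advance that a nonsmooth norm allows anything better than $n^{-1/2}$, since this is the exact order for the Kolmogorov--Smirnov statistic, which corresponds to $p=\infty$ (see \cite{Kor59}). To our knowledge, the order of $\Delta_n$ has remained open even for $d=1$ and $p=1$, the case of the Wasserstein distance.

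We prove that $\Delta_n=O(1/n)$ for every finite $p>0$ and in every dimension. The proof splits $|x|^p$ into a smooth function and a small singular part near the origin. The smooth function is treated by Lindeberg's replacement method, iterated as in Bergstr\"om \cite{Ber51} (see also G\"otze \cite{Got81} for expansions of smooth functionals on Banach spaces). The singular part enters only through finitely many of its powers, which we write as Fourier integrals. These are controlled by the roughness of the empirical process, in the manner of Berman's local nondeterminism method for Gaussian local times \cite{Ber73}. The values of $\alpha_n(u)$ lie on a lattice, which produces additional terms, but these oscillate in $u$ and cancel after integration.

Section \ref{sec:main} contains the main theorem and a criterion for the rate $1/n$ to be exact. Section \ref{sec:line} deals with real observations and Wasserstein distances, and Section \ref{sec:cube} with the discrepancy of random points. The main proofs are in Section \ref{sec:proofs}. Appendix \ref{sec:app} computes an exact mean, which shows that our remainder cannot be improved in general.

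We write $\|\cdot\|$ for the uniform norm on $T$, and $Z$ for a standard normal variable independent of everything else.

\section{Rates of convergence for $L^p$ statistics}\label{sec:main}

The assumptions of the introduction are in force from now on. Let $J$ be the smallest integer such that $J\geq1+p/2$. Note that $J\geq2$.

\begin{thm}\label{thm:main}
Let $d\geq1$ and $p\in(0,\infty)$. There are bounded continuous functions $H_1,\dots,H_{J-1}$ such that, for every $\beta<1+p/2$,
\begin{equation}\label{expansion}
\sup_{x\in\R}\Big|\Pp(\omega_n\leq x)-\Pp(\omega\leq x)-\sum_{j=1}^{J-1}\frac{H_j(x)}{n^j}\Big|=O(n^{-\beta}).
\end{equation}
In particular, $n\Delta_n$ converges to the finite limit $\sup_x|H_1(x)|$.
\end{thm}

\begin{rem}
A goodness-of-fit test based on $\omega_n$ and calibrated with the law of $\omega$ therefore has its nominal level up to $O(1/n)$, uniformly in that level.
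\end{rem}

To see that $H_1$ does not vanish identically, it is usually enough to look at the mean. Put $\sigma=\sqrt{F(1-F)}$ and
\begin{equation}\label{gamma}
\gamma=\frac{p(p-2)}{72}\,\E|Z|^p\int_T\sigma^{p-2}\big(p-1-(4p+2)\sigma^2\big)\,d\mu .
\end{equation}
The integral converges, because $\sigma^2(u)$ is bounded below by a positive multiple of $(1-u^{(1)})\,u^{(1)}\cdots u^{(d)}$, where the $u^{(l)}$ are the coordinates of $u$.

\begin{prp}\label{prp:mean}
We have $n(\E\omega_n-\E\omega)\to\gamma$. If $\gamma\neq0$, then $\lim_n n\Delta_n>0$.
\end{prp}

\begin{rem}\label{rem:exact}
The integral in \eqref{gamma} is analytic in $p\in(0,\infty)$ and negative for $p\leq1$. Hence, whatever $d$, $h$ and $q$, the rate $1/n$ is exact for all $p\leq1$, and for all $p>1$ outside a discrete set.
\end{rem}

\section{The case of real observations}\label{sec:line}

In this section $d=1$ and $q=1$. For uniform observations there is no exceptional value of $p$.

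\begin{prp}\label{prp:uniform}
Assume that $h=1$.
\begin{enumerate}
\item[(i)] For every $p\in(0,\infty)$, $n\Delta_n$ has a finite positive limit.
\item[(ii)] For $p=1$, the expansion \eqref{expansion} fails for every $\beta>3/2$.
\end{enumerate}
\end{prp}

\begin{rem}
By (ii), the exponent $1+p/2$ in Theorem \ref{thm:main} cannot be increased in general. We do not claim that it is optimal for each $p$. By Theorem \ref{thm:even}, it is not optimal for even $p$.
\end{rem}

\subsection{Application to Wasserstein distances}

Let $P$ be the law of $U_1$, let $P_n$ be the empirical measure, and let $F_n$ be its distribution function. For $p\geq1$, the Wasserstein distance is given by $W_p^p(P_n,P)=\int_0^1|F_n^{-1}-F^{-1}|^p$. The limit law of $\sqrt n\,W_1(P_n,P)$ was studied by del Barrio, Gin\'e and Matr\'an \cite{BGM99}.

\begin{cor}
Assume either that $p=1$, or that $p\geq1$ and $P$ is uniform. Then there is $c\in(0,\infty)$ such that
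\[
\sup_{x\in\R}\Big|\Pp\big(\sqrt n\,W_p(P_n,P)\leq x\big)-\Pp\big(\|G\|_{L^p([0,1])}\leq x\big)\Big|\sim\frac cn .
\]
\end{cor}

\begin{proof}
In both cases $W_p^p(P_n,P)=\int_0^1|F_n-F|^p$. For $p=1$, both sides are the area between the two graphs. For uniform $P$, integrate the exact form $|v-u|^p(dv-du)$ along the completed graph of $F_n$ from $(0,0)$ to $(1,1)$. The result is zero, which is the required identity. Now apply Theorem \ref{thm:main}, with Remark \ref{rem:exact} or Proposition \ref{prp:uniform}.
\end{proof}

\section{The case of uniform points in the cube}\label{sec:cube}

Let $h=q=1$. The $L^p$ discrepancy of the points $U_1,\dots,U_n$ is
\[
D_{n,p}=\Big(\int_T\Big|\frac1n\#\{i\leq n:U_i\in[0,u]\}-\operatorname{vol}[0,u]\Big|^pdu\Big)^{1/p},
\]
and $G$ is the pinned Brownian sheet. Since $\sqrt n\,D_{n,p}=\omega_n^{1/p}$, Theorem \ref{thm:main} and Remark \ref{rem:exact} give the following.

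\begin{cor}
For all $d\geq1$ and $p\in(0,\infty)$,
\[
\sup_{x\in\R}\Big|\Pp\big(\sqrt n\,D_{n,p}\leq x\big)-\Pp\big(\|G\|_{L^p(T)}\leq x\big)\Big|=O(1/n).
\]
This order is exact for $p\leq1$, and for all $p>1$ outside a discrete set.
\end{cor}

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants. They may depend on $d,p,h,q$ and on parameters described as fixed, but not on $n$ or on the other variables. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, with the same uniformity. We take $n$ large whenever convenient.

We write $X=X_1$. A point of $T$ is written $(s,y)$ with $s\in[0,1]$ and $y\in[0,1]^{d-1}$, and likewise $U_i=(U_i',U_i'')$. The product of the coordinates of $y$ is denoted by $\Pi(y)$. When $d=1$, we set $\Pi=1$ and omit all integrals in $y$.

Two standard facts are used several times. By Kiefer's inequality \cite{Kie61},
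\begin{equation}\label{kiefer}
\Pp(\|\alpha_n\|>x)\leq Ce^{-x^2}\qquad(n\geq1,\ x\geq0),
\end{equation}
and the same bound holds for $G$. By Taylor's formula, for a real random variable $Y$,
\begin{equation}\label{cf}
|\E e^{iY}|\leq1-\tfrac13\Var Y\qquad\text{if }|Y-\E Y|\leq1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

We obtain the functions $H_j$ by comparing several sample sizes, as in Richardson extrapolation. For integers $n\leq m\leq2^Jn$, let $w_0,\dots,w_{J-1}$ be the Lagrange weights such that
\[
\pi(1/m)=\sum_{i=0}^{J-1}w_i\,\pi\big(1/(2^in)\big)
\]
for every polynomial $\pi$ of degree less than $J$. They are polynomials in $n/m$, so they are bounded. For a sequence $a=(a_k)$, put
\[
\Lambda_{n,m}a=a_m-\sum_{i=0}^{J-1}w_i\,a_{2^in}.
\]
If $a_k=\E g(\alpha_k)$ for a functional $g$, we write $\Lambda(g)$ instead of $\Lambda_{n,m}a$.

\begin{lem}\label{lem:extrap}
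Fix $\beta>J-1$. Let $a$ be a sequence in a Banach space such that $|a_n|\leq K$ and $|\Lambda_{n,m}a|\leq Kn^{-\beta}$ whenever $1\leq n\leq m\leq2^Jn$. Then there are $b_0,\dots,b_{J-1}$ with $|b_j|\leq CK$ and
\[
\Big|a_m-\sum_{j=0}^{J-1}b_jm^{-j}\Big|\leq CKm^{-\beta}\qquad(m\geq1).
\]
\end{lem}

\begin{proof}
Let $\pi_n$ be the polynomial of degree less than $J$ with value $a_{2^in}$ at $1/(2^in)$, for $0\leq i<J$. Then $\Lambda_{n,m}a=a_m-\pi_n(1/m)$. So $\pi_{2n}-\pi_n$ is bounded by $Kn^{-\beta}$ at the $J$ nodes of $\pi_{2n}$, and its $j$th coefficient is bounded by $CKn^{j-\beta}$. As $n$ runs through the powers of $2$, the $j$th coefficient of $\pi_n$ therefore converges to some $b_j$, with error at most $CKn^{j-\beta}$. Taking $n=1$ gives $|b_j|\leq CK$. Taking $n\leq m<2n$ gives the expansion.
\end{proof}

Fix $\kappa\in(0,1/4)$ and put $M=n^\kappa$. We call \emph{regular} a functional on bounded Borel functions of the form
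\[
f(x)=\exp\Big(i\int_TV(x(u))\,\mu(du)\Big),
\]
where $V:\R\to\R$ is even and smooth, and $\sup|V^{(j)}|\leq c_jM^j$ for all $j\geq1$, with a fixed sequence $(c_j)$. Such an $f$ is even, and
\begin{equation}\label{derf}
|D^jf(x)[x_1,\dots,x_j]|\leq C_jM^j\|x_1\|\cdots\|x_j\|\qquad(j\geq0).
\end{equation}
For a fixed $k\geq1$, $\xi\in\R^k$ and $u_1,\dots,u_k\in T$, we set
\[
\ell(x)=\sum_{j=1}^k\xi_j\,x(u_j),\qquad\sigma_\ell^2=\E\,\ell(X)^2,\qquad|\xi|_1=\sum_{j=1}^k|\xi_j| .
\]
The next lemma will be used when $\sigma_\ell$ is small. What matters is that each factor $n^{-1/2}$ comes with only one power of $|\xi|_1$.

\begin{lem}\label{lem:lindeberg}
If $f$ is regular, then $|\Lambda(f\cos\ell)|\leq C(M+\sigma_\ell)^{4J}(M+|\xi|_1)^{2J}n^{-J}$.
\end{lem}

\begin{proof}
Put $g=f\cos\ell$, $S=M+\sigma_\ell$ and $B=M+|\xi|_1$, so that $1\leq S\leq B$. Let $N(x)=M\|x\|+|\ell(x)|$. By \eqref{derf},
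\[
|D^jg(x)[x_1,\dots,x_j]|\leq C_jN(x_1)\cdots N(x_j).
\]
We have $N(X)\leq B$, $\E N(X)^2\leq S^2$ and $\E N(G)^j\leq C_jS^j$. Hence
\begin{equation}\label{momN}
\E N(X)^j+\E N(G)^j\leq C_jS^2B^{j-2}\qquad(j\geq2).
\end{equation}

For $z\in\R$ and $v\geq0$, consider the commuting operators
\[
\cP_zg(x)=\E g(x+zX),\qquad\cQ_vg(x)=\E g(x+\sqrt v\,G),\qquad\cD_z=\cP_z-\cQ_{z^2}.
\]
Each $D^jg(x)$ is given by integration against a finite complex measure on $T^j$. Since $X$ and $G$ are centered and have the same covariance, the terms of order at most $2$ in Taylor's formula cancel, and
\[
\cD_zg(x)=\frac{z^3}2\int_0^1(1-\theta)^2\,\E\Big(D^3g(x+\theta zX)[X^3]-D^3g(x+\theta zG)[G^3]\Big)d\theta .
\]
Here $X^3$ means that the direction $X$ is repeated three times. The same formula applies to the directional derivatives of $g$. By iteration, $z^{-3j}\cD_z^jg(x)$ is a signed sum of $2^j$ integrals over $\theta\in[0,1]^j$, with bounded weights, of
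\begin{equation}\label{iterated}
\E\,D^{3j}g\Big(x+z\sum_{i=1}^j\theta_iY_i\Big)[Y_1^3,\dots,Y_j^3],
\end{equation}
where the $Y_i$ are independent and each has the law of $X$ or of $G$. By \eqref{momN}, $\sup|\cD_z^jg|\leq C_j(S^2B|z|^3)^j$.

Let $m\geq4J$ and $z=m^{-1/2}$. Lindeberg's identity reads
\[
\cP_z^m=\cQ_{z^2}^m+\sum_{i=1}^m\cQ_{z^2}^{i-1}\cD_z\cP_z^{m-i}.
\]
Iterating it $2J$ times gives
\[
\cP_z^m=\sum_{j<2J}\binom mj\cQ_{1-jz^2}\cD_z^j+\mathcal R\,\cD_z^{2J},
\]
where $\mathcal R$ is a sum of $\binom m{2J}$ Markov operators. Therefore
\begin{equation}\label{bergstrom}
\E g(\alpha_m)=\sum_{j<2J}z^j\Psi_j(z)+O\big((S^2Bz)^{2J}\big),
\end{equation}
where
\[
\Psi_j(z)=\frac1{j!}\Big(\prod_{0\leq i<j}(1-iz^2)\Big)\,z^{-3j}\,\cQ_{1-jz^2}\cD_z^jg(0).
\]

By \eqref{iterated}, $\Psi_j$ is a smooth function of the real variable $z$ for $z^2\leq1/(4J)$. A derivative in $z$ can act in three ways. It can act on a polynomial factor. It can add a direction $Y_i$, which costs a factor $B$ by \eqref{momN}. Or it can act on $\cQ_{1-jz^2}$, through the heat equation $\partial_v\cQ_vg=\frac12\cQ_v(\E D^2g[G,G])$, which costs a factor $S^2$. Thus $|\Psi_j^{(i)}|\leq C(S^2B)^{j+i}$ for $i+j\leq2J$.

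Finally, $z^j\Psi_j(z)$ is even in $z$, because $g$ is even and $G$ is symmetric. Expanding \eqref{bergstrom} at $z=0$, we find that $\E g(\alpha_m)$ is a polynomial in $1/m$ of degree less than $J$, up to an error $C(S^2B)^{2J}m^{-J}$. This polynomial is annihilated by $\Lambda_{n,m}$.
\end{proof}

When $e^{i\ell}$ oscillates faster, we use the classical device of a Taylor expansion in a small block of summands (compare \cite{Got79,Got89}).

\begin{lem}\label{lem:damping}
Let $f$ be regular and $n\leq m\leq2^Jn$. If $|\E e^{i\ell(X)/\sqrt m}|\leq1-M^4/m$, then $\E\big[f(\alpha_m)e^{i\ell(\alpha_m)}\big]$ is negligible.
\end{lem}

\begin{proof}
Let $b=\lfloor m/M^3\rfloor$ and $Y=m^{-1/2}(X_1+\dots+X_b)$. Fix an integer $K$ and expand $f(\alpha_m)$ around $\alpha_m-Y$ to order $K-1$. By \eqref{derf} and \eqref{kiefer}, the expected modulus of the remainder is at most $CM^K(b/m)^{K/2}\leq CM^{-K/2}$.

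The Taylor polynomial contributes at most $Km^K$ terms, each at most
\[
\Big|\E\Big(D^jf(\alpha_m-Y)[X_{i_1},\dots,X_{i_j}]\,e^{i\ell(\alpha_m)}\Big)\Big|,\qquad j<K,\quad i_1,\dots,i_j\leq b .
\]
In such a term, at least $b-K$ of the independent variables $X_1,\dots,X_b$ appear only in the exponential. So the term is at most $CM^K(1-M^4/m)^{b-K}\leq CM^Ke^{-M/2}$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

The third ingredient says that a large frequency at $u_1$ can be compensated only for a small set of points $u_1$. Write $u_1=(s,y)$. Let $a$ be the distance from $s$ to the set made of $0$, $1$ and the first coordinates of $u_2,\dots,u_k$, and put $\rho(u_1)=a\,\Pi(y)$.

\begin{lem}\label{lem:lnd}
For every real $z$,
\begin{equation}\label{lnd}
\sigma_\ell^2\geq c\,\rho(u_1)\,\xi_1^2,\qquad|\E e^{iz\ell(X)}|\leq1-c\,\rho(u_1)\dist(z\xi_1,2\pi\Z)^2 .
\end{equation}
Moreover, for $\delta\geq n^{-2}$ and all $u_2,\dots,u_k$,
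\begin{equation}\label{smallset}
\mu\{u_1:\rho(u_1)\leq\delta\}\leq C\int\min\Big(1,\frac\delta{\Pi(y)}\Big)dy\leq CM\delta .
\end{equation}
\end{lem}

\begin{proof}
The event $\{|U_1'-s|<a,\ U_1''\leq y\}$ has probability at least $c\rho(u_1)$. Given this event and $U_1''$, the values $X(u_2),\dots,X(u_k)$ are determined, whereas $\mathbf 1_{U_1\leq u_1}$ takes each of the values $0$ and $1$ with probability at least $c$. So $\ell(X)$ takes two values which differ by $\xi_1$, each with conditional probability at least $c$. This proves \eqref{lnd}.

For given $y$, the condition $\rho\leq\delta$ confines $s$ to $k+1$ intervals of length $2\delta/\Pi(y)$. This is the first inequality in \eqref{smallset}. For the second, use $\min(1,x)\leq x^{1-\kappa/2}$ and $\delta^{-\kappa/2}\leq M$.
\end{proof}

We can now treat a regular functional multiplied by a power of a singular one.

\begin{prp}\label{prp:key}
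Let $r(x)=\int_\R\widehat r(\xi)e^{i\xi x}d\xi$, where $\widehat r$ is real and even, and $|\widehat r(\xi)|\leq(1+|\xi|)^{-1-p}$. Put $R(x)=\int_Tr(x(u))\,\mu(du)$. For every fixed $k\geq1$ and every regular $f$,
\[
|\Lambda(fR^k)|\leq C\,\|\widehat r\|_{L^1}^{k-1}\,M^{10J+6}\,n^{-1-p/2}.
\]
\end{prp}

Note that the exponent of $M$ depends neither on $k$ nor on $\kappa$.

\begin{proof}
By Fubini's theorem and symmetry between the indices,
\begin{equation}\label{fourier}
\Lambda(fR^k)=k\int_{\{|\xi_1|=\max_j|\xi_j|\}}\prod_{j=1}^k\widehat r(\xi_j)\int_{T^k}\Lambda(fe^{i\ell})\,d\mu^{\otimes k}\,d\xi .
\end{equation}
We bound the integral in $u_1$ by a function of $\xi_1$, uniformly in the other variables. The integrals in $\xi_2,\dots,\xi_k$ and $u_2,\dots,u_k$ then give the factor $C\|\widehat r\|_{L^1}^{k-1}$.

\medskip\noindent\emph{The region $|\xi_1|\leq\sqrt n/k$.}
This region is invariant under $\xi\mapsto-\xi$, so we may replace $e^{i\ell}$ by $\cos\ell$. Also $|\ell(X)|\leq\sqrt n$. If $\sigma_\ell^2\geq3M^4$, then $\Lambda(f\cos\ell)$ is negligible, by \eqref{cf} and Lemma \ref{lem:damping}. Otherwise Lemma \ref{lem:lindeberg} gives
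\[
|\Lambda(f\cos\ell)|\leq CM^{10J}(1+|\xi_1|)^{2J}n^{-J}.
\]
By Lemma \ref{lem:lnd}, the second case occurs on a set of $u_1$ of measure at most $CM^5(1+|\xi_1|)^{-2}$. Since $2J\geq2+p$, the integral in $(u_1,\xi_1)$ is at most
\[
CM^{10J+5}n^{-J}\int_0^{\sqrt n}(1+\xi)^{2J-3-p}\,d\xi\leq CM^{10J+5}\,n^{-1-p/2}\log n .
\]

\medskip\noindent\emph{The region $|\xi_1|>\sqrt n/k$.}
Here we estimate separately the term belonging to each sample size $m\in[n,2^Jn]$. Write
\[
\xi_1=\zeta+2\pi\nu\sqrt m,\qquad\nu\in\Z,\quad|\zeta|\leq\pi\sqrt m .
\]
Since $\sqrt m\,\alpha_m(u)+mF(u)$ is an integer, the integral in $u_1$ equals
\[
I=\int_Te^{-2\pi i\nu mF(u)}\,\Gamma(u)\,\mu(du),\qquad
\Gamma(u)=\E\Big[f(\alpha_m)\exp\Big(i\zeta\alpha_m(u)+i\sum_{j\geq2}\xi_j\alpha_m(u_j)\Big)\Big].
\]
We have $|\Gamma|\leq1$. By Lemmas \ref{lem:damping} and \ref{lem:lnd}, $\Gamma$ is negligible outside the set $A=\{u:c\rho(u)\zeta^2\leq M^4\}$, and
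\begin{equation}\label{setA}
\mu(A)\leq CM^5(1+|\zeta|)^{-2}.
\end{equation}
We claim that
\begin{equation}\label{claim}
|I|\leq CM^5n^{-1/2}(1+|\zeta|)^{-1}.
\end{equation}
If $\nu=0$, then $|\zeta|>\sqrt n/k$, and \eqref{claim} follows from \eqref{setA}.

Let $\nu\neq0$. For given $y$ with $\Pi(y)>0$, change the variable $s$ to $v=F(s,y)/\Pi(y)$. The derivative $dv/ds$ is the average of $h(s,\cdot)$ over $[0,y]$. It is therefore bounded above and below and Lipschitz in $s$, uniformly in $y$. The integral in $s$ becomes
\[
I_y=\int_0^{v_y}e^{-2\pi i\nu m\Pi(y)v}\,q_y(v)\,\Gamma_y(v)\,dv,
\]
where $v_y\leq C$, the function $q_y$ is bounded and Lipschitz uniformly in $y$, and $\Gamma_y(v)=\Gamma(s,y)$. A translation of $v$ by $\tau=1/(2|\nu|m\Pi(y))$ changes the sign of the exponential. Hence
\begin{equation}\label{shift}
|I_y|\leq C\min(1,\tau)+C\int_0^{(v_y-\tau)_+}|\Gamma_y(v+\tau)-\Gamma_y(v)|\,dv .
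\end{equation}
Let $u\leq\tilde u$ be the points of $T$ which correspond to $v$ and $v+\tau$. Then $F(\tilde u)-F(u)=\Pi(y)\tau\leq1/n$, so that
\[
|\Gamma(\tilde u)-\Gamma(u)|\leq|\zeta|\,\E|\alpha_m(\tilde u)-\alpha_m(u)|\leq|\zeta|\,n^{-1/2}.
\]
This difference is moreover negligible unless $u\in A$ or $\tilde u\in A$. We integrate \eqref{shift} in $y$, and use \eqref{smallset} for the first term. This gives
\[
|I|\leq CMn^{-1}+C|\zeta|\,n^{-1/2}\mu(A).
\]
Since $|\zeta|\leq C\sqrt n$, the claim \eqref{claim} follows from \eqref{setA}.

Summing over the periods in $\xi_1$, we get
\[
\int_{|\xi_1|>\sqrt n/k}\frac{|\widehat r(\xi_1)|}{1+|\zeta|}\,d\xi_1\leq C\sum_{\nu\in\Z}\frac{\log n}{\big((1+|\nu|)\sqrt n\big)^{1+p}}\leq Cn^{-(1+p)/2}\log n .
\]
So the integral in $(u_1,\xi_1)$ over the second region is at most $CM^5n^{-1-p/2}\log n$. As $\log n\leq CM$, the proof is complete.
\end{proof}

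The last ingredient controls the characteristic function $\varphi_n(t)=\E e^{it\omega_n}$ for large $t$. It is proved in Section \ref{sec:large}.

\begin{lem}\label{lem:large}
For every fixed $\theta>0$, $\sup_{|t|\geq n^\theta}|\varphi_n(t)|$ is negligible.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $J-1<\beta<1+p/2$. Choose $\kappa\in(0,1/4)$ such that
\[
(10J+8)\kappa\leq1+p/2-\beta,
\]
and define $\eps$ by $\eps^{-1-2p}=M=n^\kappa$. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
r_\eps(x)=|x|^p\chi(x/\eps),\qquad V_\eps(x)=|x|^p\big(\chi(\eps x)-\chi(x/\eps)\big).
\]
Then $|x|^p=V_\eps(x)+r_\eps(x)$ for $|x|\leq1/\eps$, and $\sup|V_\eps^{(j)}|\leq C_j\eps^{-p-j}$.

We have $|\widehat r_1(\xi)|\leq C(1+|\xi|)^{-1-p}$. Indeed, for $|\xi|\geq1$, the function $r_1(x)\chi(\xi x)$ has $L^1$ norm $O(|\xi|^{-1-p})$. For the rest of $r_1$, the same bound follows from more than $p+1$ integrations by parts. By scaling,
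\begin{equation}\label{rhat}
|\widehat r_\eps(\xi)|\leq C(\eps^{-1}+|\xi|)^{-1-p},\qquad\|\widehat r_\eps\|_{L^1}\leq C\eps^p .
\end{equation}

Let $|t|\leq\eps^{-p/2}$. The functional $f(x)=\exp(it\int V_\eps(x(u))\mu(du))$ is regular. Let $R$ be associated with $r_\eps$ as in Proposition \ref{prp:key}, so that $|tR|\leq C\eps^{p/2}$. Fix an integer $K$ with $\eps^{pK/2}\leq n^{-J}$. By \eqref{kiefer}, for $m\geq n$,
\[
\varphi_m(t)=\sum_{k<K}\frac{(it)^k}{k!}\,\E\big[(fR^k)(\alpha_m)\big]+O(n^{-J}).
\]
We apply Lemma \ref{lem:lindeberg} with $\ell=0$ to the term $k=0$, and Proposition \ref{prp:key} to the other terms. Since $|t|^k\eps^{p(k-1)}\leq|t|\leq M$ for $k\geq1$, \eqref{rhat} yields
\begin{equation}\label{lowfreq}
|\Lambda_{n,m}\varphi(t)|\leq CM^{10J+7}n^{-1-p/2}.
\end{equation}
By Lemma \ref{lem:large}, this bound also holds for $|t|>\eps^{-p/2}$. In addition, $|\Lambda_{n,m}\varphi(t)|\leq C|t|$, because $\Lambda_{n,m}$ annihilates constants and $\sup_k\E\omega_k<\infty$.

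We now pass to the distribution functions $\Phi_m(x)=\Pp(\omega_m\leq x)$. Let $\tau=n^{-J-1}$. By Esseen's concentration inequality \cite{Ess66} and Lemma \ref{lem:large}, for $n\leq m\leq2^Jn$,
\begin{equation}\label{conc}
\sup_x\Pp(x\leq\omega_m\leq x+\tau)\leq C\tau\int_{-1/\tau}^{1/\tau}|\varphi_m(t)|\,dt\leq Cn^{-J}.
\end{equation}
So the distribution function of $\omega_m+\tau Z$ differs from $\Phi_m$ by at most $Cn^{-J}\E(1+|Z|)$. Fourier inversion and \eqref{lowfreq} give
\begin{align*}
\sup_x|\Lambda_{n,m}\Phi(x)|&\leq Cn^{-J}+\int_\R|\Lambda_{n,m}\varphi(t)|\,e^{-\tau^2t^2/2}\,\frac{dt}{|t|}\\
&\leq CM^{10J+7}n^{-1-p/2}\log n\leq Cn^{-\beta}.
\end{align*}

We apply Lemma \ref{lem:extrap} in the space of bounded right-continuous functions with left limits, with the uniform norm. It gives \eqref{expansion} with $H_j=b_j$, and these coefficients do not depend on $\beta$. The constant term $b_0$ is the uniform limit of $\Phi_n$, hence the distribution function of $\omega$. Finally, $b_j$ is the uniform limit of the $j$th coefficients of the interpolating polynomials $\pi_n$. By \eqref{conc}, the jumps of these coefficients are $O(n^{j-J})$. So $b_j$ is continuous.
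\end{proof}

\subsection{Proof of Lemma \ref{lem:large}}\label{sec:large}

We cut the cube into slabs whose contributions to $\omega_n$ are conditionally independent. In many of these slabs, the contribution is nearly a linear function of the observations.

We may assume that $\theta\leq1$. Put
\[
\delta=1/\big\lfloor n^{\theta/(2p+4d+2)}\big\rfloor .
\]
For $1\leq k\leq1/\delta$, let $I_k=((k-1)\delta,k\delta]$ and $B_k=I_k\times[1-\delta,1-\delta/2]^{d-1}$. Let $\mathbf e=(1,\dots,1)\in\R^{d-1}$ and $c_0=2^{-d}\min h$.

\medskip\noindent\emph{Step 1: a typical event.}
Let $\cE$ be the event on which
\begin{enumerate}
\item[(a)] $|\alpha_n(u)-\alpha_n(v)|\leq\delta^{3/10}$ whenever $|u-v|_\infty\leq\delta^{2/3}$;
\item[(b)] $\|\alpha_n\|\leq1/\delta$, and each $B_k$ contains at least $c_0n\delta^d$ observations;
\item[(c)] $\sup_s|\alpha_n(s,\mathbf e)|>2\delta^{1/4}$.
\end{enumerate}
We check that $\Pp(\cE^c)$ is negligible. For (b), use \eqref{kiefer} and Bernstein's inequality.

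For (a), let $u$ and $v$ belong to the grid of mesh $1/n$, with $|u-v|_\infty\leq2\delta^{2/3}$. Then $\Var(X(u)-X(v))\leq C\delta^{2/3}$, and Bernstein's inequality gives
\[
\Pp\big(|\alpha_n(u)-\alpha_n(v)|>\delta^{3/10}/2\big)\leq2\exp(-c\delta^{-1/15}).
\]
There are at most $(n+1)^{2d}$ such pairs. The passage to arbitrary points costs $O(n^{-1/2})$, because the empirical distribution function is monotone and $F$ is Lipschitz.

For (c), the sample has the law of a Poisson process of intensity $nh$ conditioned to have $n$ points. The conditioning event has probability at least $cn^{-1/2}$. For the Poisson process, the centered counts in $\lfloor\delta^{-1/4}\rfloor$ disjoint slabs of width $\delta^{1/4}$ are independent. Each has modulus at most $4\delta^{1/4}\sqrt n$ with probability $O(\delta^{1/8})\leq1/2$. So (c) fails with probability at most $C\sqrt n\,2^{-\delta^{-1/4}}$.

\medskip\noindent\emph{Step 2: conditioning.}
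Let $\cG$ be generated by the $U_i''$ and by the indices of the intervals $I_k$ which contain the $U_i'$. The numbers $a_k=\alpha_n(k\delta,\mathbf e)$ and the sets $\mathcal I_k=\{i\leq n:U_i\in B_k\}$ are $\cG$-measurable. Call $k$ \emph{active} if
\[
\delta^{1/4}\leq|a_k|\leq1/\delta\qquad\text{and}\qquad\#\mathcal I_k\geq c_0n\delta^d .
\]
On $\cE$, every $k$ such that $k\delta$ is within $\delta^{2/3}$ of a point $s$ with $|\alpha_n(s,\mathbf e)|>2\delta^{1/4}$ is active. So there are at least $\lfloor\delta^{-1/3}\rfloor$ active indices.

For $k$ active and $i\in\mathcal I_k$, put
\[
b_i=n^{-1/2}\,p\,\sgn(a_k)|a_k|^{p-1}\,q(k\delta,\mathbf e)\,\Pi(\mathbf e-U_i''),\qquad L_k=\Big(\sum_{i\in\mathcal I_k}b_i^2\Big)^{1/2}.
\]
Since $|a_k|^{p-1}\geq\delta^{p+1}$, we have $L_k\geq c\,\delta^{p+3d/2}$. Let $|t|\geq n^\theta$. By the choice of $\delta$, $|t|\delta L_k\geq1$. Divide $I_k$ into $\lceil|t|\delta L_k\rceil$ equal subintervals. Their length $\lambda_k$ satisfies
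\begin{equation}\label{scale}
1/2\leq|t|\lambda_kL_k\leq1 .
\end{equation}

We enlarge $\cG$ to a $\sigma$-field $\cH$ as follows. If $i\in\mathcal I_k$ for an active $k$, we reveal the subinterval which contains $U_i'$. For all other $i$, we reveal $U_i'$ itself. Given $\cH$, the unrevealed coordinates are independent. Each has, with respect to the uniform law on its subinterval, a density between $c$ and $C$.

Write $\omega_n=\sum_k\Omega_k$, where $\Omega_k$ is the integral of $|\alpha_n|^p$ over the slab $I_k\times[0,1]^{d-1}$ with respect to $\mu$. If $u$ is in this slab and $U_i'\notin I_k$, then $\mathbf 1_{U_i\leq u}$ is determined by $\cG$. So, given $\cH$, $\Omega_k$ depends only on $(U_i')_{i\in\mathcal I_k}$, and
\begin{equation}\label{product}
|\varphi_n(t)|\leq\E\prod_{k\text{ active}}\big|\E(e^{it\Omega_k}\mid\cH)\big| .
\end{equation}

\medskip\noindent\emph{Step 3: one active slab.}
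As a function of $(U_i')_{i\in\mathcal I_k}$, $\Omega_k$ is Lipschitz, and almost everywhere
\[
\frac{\partial\Omega_k}{\partial U_i'}=-\int_{[U_i'',\mathbf e]}\Big(|\alpha_n(U_i',y)|^p-|\alpha_n(U_i',y)-n^{-1/2}|^p\Big)q(U_i',y)\,dy .
\]
This derivative, $b_i$ and $1/L_k$ are always bounded by $n^C$. On $\cE$, both $\alpha_n(U_i',y)$ and $\alpha_n(U_i',y)-n^{-1/2}$ equal $a_k(1+O(\delta^{1/20}))$. By the mean value theorem, the derivative then equals $-b_i(1+O(\delta^{1/20}))$.

Put $Y_k=\sum_{i\in\mathcal I_k}b_iU_i'$. The Poincar\'e inequality for a product measure on intervals of length $\lambda_k$, together with \eqref{scale}, gives
\[
t^2\Var(\Omega_k+Y_k\mid\cH)\leq Ct^2\lambda_k^2\sum_{i\in\mathcal I_k}\E\Big[\Big(\frac{\partial\Omega_k}{\partial U_i'}+b_i\Big)^2\,\Big|\,\cH\Big]\leq C\delta^{1/10}+n^C\,\Pp(\cE^c\mid\cH).
\]
By \eqref{cf} and \eqref{scale}, the linear part satisfies
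\[
\big|\E(e^{-itY_k}\mid\cH)\big|\leq\prod_{i\in\mathcal I_k}(1-ct^2\lambda_k^2b_i^2)\leq e^{-c/4}.
\]
Moreover,
\[
\big|\E(e^{it\Omega_k}\mid\cH)\big|\leq\big|\E(e^{-itY_k}\mid\cH)\big|+|t|\Var(\Omega_k+Y_k\mid\cH)^{1/2}.
\]
So each factor in \eqref{product} is at most $1-c$ on the event $\{\Pp(\cE^c\mid\cH)\leq\Pp(\cE^c)^{1/2}\}$. By Markov's inequality,
\[
|\varphi_n(t)|\leq(1-c)^{\lfloor\delta^{-1/3}\rfloor}+\Pp(\cE^c)+\Pp(\cE^c)^{1/2}.
\]
The right side is negligible and does not depend on $t$.\qed

\subsection{Proof of Proposition \ref{prp:mean}}

Let $\eps\in(0,1)$ now be independent of $n$, and write $|x|^p=r_\eps(x)+g_\eps(x)$. Put $p'=\min(p,2)/2$. By \eqref{rhat},
\[
|\widehat r_\eps(\xi)|\leq C\eps^{p-p'}(1+|\xi|)^{-1-p'}.
\]
We apply Proposition \ref{prp:key} with $p'$ in place of $p$, so that $J=2$, and with $f=1$, $k=1$ and $26\kappa<p'/2$. Lemma \ref{lem:extrap} then gives
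\begin{equation}\label{singmean}
n\,\Big|\int_T\big(\E r_\eps(\alpha_n(u))-\E r_\eps(G(u))\big)\mu(du)\Big|\leq C\eps^{p-p'},
\end{equation}
with $C$ independent of $\eps$.

The function $g_\eps$ is smooth and even, and its derivatives have polynomial growth. The expansion \eqref{bergstrom} with $J=2$ applies on the real line to $g_\eps$, $X(u)$ and $G(u)$. It is uniform in $u$, because all the variables involved have uniformly bounded moments of every order. The third and fourth cumulants of $X(u)$ satisfy
\[
\kappa_3^2=\sigma^4(1-4\sigma^2),\qquad\kappa_4=\sigma^2(1-6\sigma^2).
\]
Computing the coefficient of $z^2$, we obtain, uniformly in $u$,
\begin{equation}\label{smoothmean}
n\big(\E g_\eps(\alpha_n(u))-\E g_\eps(G(u))\big)\longrightarrow\frac{\kappa_4}{24}\,\E g_\eps^{(4)}(\sigma Z)+\frac{\kappa_3^2}{72}\,\E g_\eps^{(6)}(\sigma Z).
\end{equation}

Let $\mathrm{He}_j$ be the Hermite polynomials. Then $\E g_\eps^{(j)}(\sigma Z)=\sigma^{-j}\E[g_\eps(\sigma Z)\mathrm{He}_j(Z)]$ and $0\leq g_\eps(x)\leq|x|^p$. So the right side of \eqref{smoothmean} is bounded by the integrable function $C\sigma^{p-2}$, uniformly in $\eps$. We also have
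\[
\E[|Z|^p\mathrm{He}_4(Z)]=p(p-2)\E|Z|^p,\qquad\E[|Z|^p\mathrm{He}_6(Z)]=p(p-2)(p-4)\E|Z|^p .
\]
As $\eps\to0$, the right side of \eqref{smoothmean} thus tends to
\[
\frac{p(p-2)}{72}\,\E|Z|^p\,\sigma^{p-2}\big(3(1-6\sigma^2)+(p-4)(1-4\sigma^2)\big),
\]
whose integral is $\gamma$. Together with \eqref{singmean}, this proves the first assertion.

For the second, we use the following observation. Take a linear combination, with fixed coefficients of sum zero, of finitely many of the laws of $\omega,\omega_1,\omega_2,\dots$ Suppose that its distribution function is $O(n^{-\beta})$ uniformly. Then
\begin{equation}\label{moments}
\text{each of its moments is }O(n^{-\beta'})\text{ for every }\beta'<\beta .
\end{equation}
To see this, write the moment as an integral of the tail, and use \eqref{kiefer} beyond a small power of $n$.

If $H_1=0$, then $\Delta_n=O(n^{-\beta})$ for some $\beta>1$, by Theorem \ref{thm:main}. By \eqref{moments}, this forces $\gamma=0$.\qed

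\subsection{Proof of Proposition \ref{prp:uniform}}

Here $\sigma^2(u)=u(1-u)$. The recursion for the beta function gives $\int_0^1\sigma^{p-2}=\frac{4(p+1)}p\int_0^1\sigma^p$, so that
\[
\gamma=\frac{4-p^2}{36}\,\E\omega .
\]
This proves (i) for $p\neq2$. For $p=2$, we have the classical formulas $\E\omega_n=1/6$ and $\Var\omega_n=1/45-1/(60n)$ (see \cite{CF96}). Applied to the second moment, \eqref{moments} shows again that $H_1\neq0$.

Now let $p=1$, and suppose that \eqref{expansion} holds for some $\beta>3/2$. Then $\Phi_n-3\Phi_{2n}+2\Phi_{4n}=O(n^{-\beta})$ uniformly. By \eqref{moments},
\[
\E\omega_n-3\E\omega_{2n}+2\E\omega_{4n}=o(n^{-3/2}).
\]
But by \eqref{meanexp} below, the left side is equivalent to $-\frac1{135}\big(\frac54-3\cdot2^{-3/2}\big)n^{-3/2}$, and this constant is not zero. This proves (ii).\qed

\appendix
\section{The mean of the $L^1$ statistic}\label{sec:app}

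Let $d=p=1$ and $h=q=1$. Let $Q(n)=\sum_{k=1}^n\frac{n!}{(n-k)!\,n^k}$ be Ramanujan's function. We prove the identity
\begin{equation}\label{exactmean}
\E\omega_n=\frac{3Q(n)+1}{12\sqrt n},
\end{equation}
for which we claim no novelty. By \cite[Section 1.2.11.3]{Knu97},
\[
Q(n)=\sqrt{\frac{\pi n}2}-\frac13+\frac1{12}\sqrt{\frac\pi{2n}}-\frac4{135n}+O(n^{-3/2}).
\]
So \eqref{exactmean} implies
\begin{equation}\label{meanexp}
\E\omega_n=\sqrt{\frac\pi{32}}\Big(1+\frac1{12n}\Big)-\frac1{135\,n^{3/2}}+O(n^{-2}).
\end{equation}

Put $e_n=n^{-1/2}\E\omega_n=2\int_0^1\E(u-F_n(u))_+\,du$. In the term where $nF_n(u)=k$, set $nu=k+x$. This gives
\[
\frac{n^{n+2}}{n!}\,e_n=2\sum_{k+j=n}\int_0^jx\,\frac{(k+x)^k}{k!}\,\frac{(j-x)^j}{j!}\,dx .
\]
For $0<z<e^{-2}$, let $\cT\in(0,1)$ be the solution of $\cT=ze^{\cT}$. Lagrange inversion gives the classical identities
\begin{equation}\label{tree}
\sum_{k\geq0}\frac{(k+x)^k}{k!}z^k=\frac{e^{x\cT}}{1-\cT},\qquad\frac1{(1-\cT)^2}=1+\sum_{n\geq1}(1+Q(n))\frac{n^n}{n!}z^n .
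\end{equation}
By the first one,
\[
\sum_{n\geq1}\frac{n^{n+2}}{n!}\,e_nz^n=\frac{2L'(\cT)}{1-\cT},\qquad\text{where}\quad L(\lambda)=\sum_{j\geq0}z^j\int_0^je^{\lambda x}\,\frac{(j-x)^j}{j!}\,dx .
\]
The function $L$ is analytic for $\operatorname{Re}\lambda<1$. For $\cT<\lambda<1$, write $\int_0^j=\int_{-\infty}^j-\int_{-\infty}^0$ and use \eqref{tree} again. We get
\[
L(\lambda)=\frac1{\lambda-ze^\lambda}-\frac1{(1-\cT)(\lambda-\cT)} .
\]
With $\lambda=\cT+v$, we have $\lambda-ze^\lambda=(1-\cT)v-\cT v^2/2-\cT v^3/6+O(v^4)$. Hence
\[
\frac{2L'(\cT)}{1-\cT}=\frac{\cT}{3(1-\cT)^3}+\frac{\cT^2}{2(1-\cT)^4}=z\frac d{dz}\Big(\frac1{4(1-\cT)^2}-\frac1{6(1-\cT)}\Big),
\]
where we used $z\,d\cT/dz=\cT/(1-\cT)$. Comparing coefficients by means of \eqref{tree} gives $ne_n=\frac14(1+Q(n))-\frac16$, which is \eqref{exactmean}.

\end{document}
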